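# Which Clamped Hyperbolic Shells Satisfy the $h^{-4/3}$ Rigidity Estimate?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Yao proved the geometric rigidity estimate with the factor $h^{-4/3}$ for clamped hyperbolic patches that carry a positive equilibrium stress. We prove a converse: the estimate holds for a patch and for all its $W^{3,p}$-small perturbations if and only if such a stress exists. On an open dense subset of the remaining patches the exponent is at least $3/2$. In the $C^2$ topology, the estimate fails on an open dense set of all smooth hyperbolic shells. For deformations whose strain is pointwise a small multiple of $h$, we prove the bound $h^{-3/2}$ on every patch. In that class the exponent of a generic patch is therefore exactly $4/3$ or exactly $3/2$. Finally, the factor $h^{-4/3}$ is valid on every patch up to energy $h^{8/3}$, which gives the $\Gamma$-limit for $\beta>8/3$ without a stress hypothesis.

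## 1 Main Result

Let $S\subset\mathbb R^3$ be a smooth compact surface with boundary. Denote by $n$ its unit normal, by $\Pi=\nabla n$ its second fundamental form, by $\kappa$ its Gaussian curvature and by $D$ its connection. A displacement $y=W+wn$, with $W$ tangent, has linear strain
$$\Upsilon(y)=\operatorname{sym}DW+w\Pi .$$

Put $\omega=[0,1]^2$. A *patch* is a surface $S=\alpha(\omega)$ with $\kappa<0$, where $\alpha$ is a smooth embedding and $\Pi(\alpha_i,\alpha_i)=0$ for $i=1,2$. Subscripts on $\alpha$, on $n$ and on
$$\nu=|\kappa|^{-1/4}n$$
denote partial derivatives. After ordering the coordinates and choosing the sign of $n$, Lelieuvre's formulas [5] read
$$\alpha_1=\nu\times\nu_1,\quad \alpha_2=-\nu\times\nu_2,\quad \nu_{12}=q\nu,\quad \Delta:=\det(\nu,\nu_1,\nu_2)>0, \tag{1.1}$$
with a scalar function $q$. Conversely, any smooth $\nu$ with the last two properties defines an asymptotically parametrized immersion with $\kappa<0$, unique up to translation.

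We measure the distance between patches by norms of the difference of their fields $\nu$. The $W^{2,p}$ topology thus controls three derivatives of the surface in $L^p$. The $C^1$ topology controls both fundamental forms uniformly.

**Assumption (P):** There is a symmetric tensor field $A\in L^2(S)$ with $\operatorname{div}A=0$, $\langle A,\Pi\rangle=0$ and $A\ge c\,\mathrm{id}$ for some $c>0$.

**Assumption (N):** There is $Y\in C^\infty(\omega,\mathbb R^3)$ such that, for $i=1,2$,
$$\langle\partial_iY,\alpha_i\rangle<0\ \text{ on }\omega,\qquad \langle Y,\alpha_i\rangle<0\ \text{ on }\{x_i=0\},\qquad \langle Y,\alpha_i\rangle>0\ \text{ on }\{x_i=1\}.$$

Such a field $Y$ shortens every asymptotic curve while moving both of its ends outwards. We write $\mathcal P$ and $\mathcal N$ for the sets of patches satisfying (P) and (N).

### 1.1 Rigidity Theorems

Let $S_h=\{x+tn(x):x\in S,\ |t|<h/2\}$. Let $\mathcal H^1_0(S_h)$ consist of the $y\in H^1(S_h,\mathbb R^3)$ that vanish on the lateral boundary. Set
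$$\varepsilon(y)=\|\operatorname{dist}(I+\nabla y,SO(3))\|_{L^2(S_h)} .$$
The *rigidity exponent* $\mu(S)$ is the infimum of the numbers $\gamma$ for which there is $C$ such that
$$\|\nabla y\|^2_{L^2(S_h)}\le Ch^{-\gamma}\varepsilon(y)^2 \tag{1.2}$$
for all small $h$ and all $y\in\mathcal H^1_0(S_h)$. The *small-strain exponent* $\mu_*(S)\le\mu(S)$ is the infimum of the $\gamma$ for which there are $C,\delta>0$ such that (1.2) holds under the additional condition
$$\operatorname{dist}(I+\nabla y,SO(3))\le\delta h\quad\text{a.e. in }S_h. \tag{1.3}$$

**Theorem 1.1.** *Let $2<p<\infty$ and give the set of patches the $W^{2,p}$ topology. Then $\mathcal P$ and $\mathcal N$ are disjoint open sets with dense union, and*
$$\mu=\mu_*=\tfrac43\ \text{ on }\mathcal P,\qquad \mu\ge\mu_*=\tfrac32\ \text{ on }\mathcal N .$$
*For any patch $S$ the following are equivalent:*

*(a) $S$ satisfies Assumption (P);*

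*(b) every patch near $S$ satisfies (1.2) with $\gamma=4/3$;*

*(c) every patch near $S$ has $\mu_*<3/2$.*

In a weaker topology the second alternative is generic, and no global chart is needed.

**Theorem 1.2.** *Fix a compact oriented surface with boundary. Consider its smooth embeddings in $\mathbb R^3$ that have $\kappa<0$ somewhere, with the $C^2$ topology. On an open dense set of these embeddings, $\mu\ge\mu_*\ge3/2$.*

The next two estimates need neither assumption.

**Theorem 1.3.** *For every patch there are $C,\delta,h_0>0$ such that, for $0<h<h_0$ and $y\in\mathcal H^1_0(S_h)$,*
$$\|\nabla y\|^2_{L^2(S_h)}\le C\big(h^{-4/3}\varepsilon(y)^2+h^{-5}\varepsilon(y)^4\big). \tag{1.4}$$
*If $y$ also satisfies (1.3), then*
$$\|\nabla y\|^2_{L^2(S_h)}\le Ch^{-3/2}\varepsilon(y)^2. \tag{1.5}$$

The exponent $4/3$ for the linear Korn inequality is due to Harutyunyan [7] and Yao [12]. For minimal and ruled patches, Chen and Yao proved $\mu\le11/6$ in [3] and $\mu=4/3$ in [1]. In [2] they extended the latter result to all patches satisfying (P). They also showed there that (P) is equivalent to their estimate on the *midsurface*. That estimate sees no bending energy, so its failure does not decide (1.2).

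Inequality (1.4) gives the factor $h^{-4/3}$ whenever $\varepsilon(y)^2\le Ch^{11/3}$. The perturbative result [3, Theorem 4.2] requires $\varepsilon(y)^2\le Ch^{\gamma}$ with $\gamma>13/3$.

Three questions remain open here. We do not determine the unrestricted exponent $\mu\in[3/2,2]$ on $\mathcal N$. We do not determine the exponents on the nowhere dense set of patches satisfying neither assumption. We do not know whether $\mathcal P\cup\mathcal N$ is dense in the $C^\infty$ topology.

### 1.2 $\Gamma$-Limits without a Stress Assumption

Let $\mathcal W:\mathbb R^{3\times3}\to[0,\infty]$ be Borel, frame indifferent and $C^2$ near $SO(3)$, with $\mathcal W(I)=0$ and $\mathcal W\ge c\operatorname{dist}^2(\cdot,SO(3))$. Put
$$E_h(y)=\frac1h\int_{S_h}\mathcal W(I+\nabla y),\qquad \mathcal Q_3(F)=\nabla^2\mathcal W(I)(F,F),$$
$$\mathcal Q_2(x,G)=\min\{\mathcal Q_3(F):(\operatorname{sym}F)_{\tan}=G\}.$$
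Let $\mathcal V$ be the space of $\eta=W+wn$ with $W\in L^2$ and $w\in H^{-1}$. Let $\mathcal V_0$ consist of those $\eta\in\mathcal V$ for which $\Upsilon(\eta)\in L^2$ and $\langle W,\alpha_i\rangle=0$ on $\{x_i=0\}\cup\{x_i=1\}$, $i=1,2$. These traces exist by (2.1) below. Define
$$I(\eta)=\frac12\int_S\mathcal Q_2(\Upsilon(\eta))\ \text{ on }\mathcal V_0,\qquad I=+\infty\ \text{ on }\mathcal V\setminus\mathcal V_0 .$$
For $y_h\in\mathcal H_0^1(S_h)$, let $\eta_h$ be the average of $h^{-\beta/2}y_h$ across the thickness.

**Theorem 1.4.** *Let $S$ be any patch and let $\beta>8/3$.*

**Compactness:** *If $E_h(y_h)\le Ch^\beta$, then a subsequence of $\eta_h$ converges weakly in $\mathcal V$ to an element of $\mathcal V_0$.*

**Lower Bound:** *If $\eta_h\rightharpoonup\eta$ in $\mathcal V$, then $\liminf h^{-\beta}E_h(y_h)\ge I(\eta)$.*

**Upper Bound:** *For each $\eta\in\mathcal V_0$ there are $y_h\in\mathcal H^1_0(S_h)$ with $\eta_h\to\eta$ in $\mathcal V$ and $h^{-\beta}E_h(y_h)\to I(\eta)$.*

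Under Assumption (P) this is part of [2, Theorem 1.3].

## 2 Proof of Rigidity Theorems

Throughout, $j=3-i$, and $\|\cdot\|_p$ is the $L^p$ norm. Every patch extends to a slightly larger square: extend $q$ and the values of $\nu$ on the two axes, and solve $\nu_{12}=q\nu$.

Put
$$b_0=\Pi(\alpha_1,\alpha_2)\neq0,\qquad c_i=-\langle\alpha_i,\nu_{ii}\rangle/\Delta .$$
By (1.1), $\nu_{ii}$ equals $(\partial_i\log\Delta)\nu_i-c_i\nu_j$ plus a multiple of $\nu$. Hence $\alpha_{ii}=(\partial_i\log\Delta)\alpha_i+c_i\alpha_j$. With $V_i=\langle y,\alpha_i\rangle/\Delta$ we obtain
$$\Upsilon(y)(\alpha_i,\alpha_i)=\langle\partial_iy,\alpha_i\rangle=\Delta\,(\partial_iV_i-c_iV_j). \tag{2.1}$$

A symmetric tensor orthogonal to $\Pi$ has the form $A=(\Delta|\alpha_1\times\alpha_2|)^{-1}\sum a_i\,\alpha_i\otimes\alpha_i$. It is divergence free exactly when it is orthogonal in $L^2(S)$ to the strains of all test fields. So (P) says that there is $a=(a_1,a_2)\in L^2(\omega)$ with
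$$\operatorname{ess\,inf}a_i>0,\qquad (La)_i:=\partial_ia_i+c_ja_j=0,\quad i=1,2. \tag{2.2}$$

We shall prove the following two theorems.

**Theorem 2.1.** *(i) $\mathcal P$ is open in $W^{2,p}$ for $p>2$, and $\mathcal N$ is open in $C^1$.*

*(ii) For $p<\infty$, every patch outside $\mathcal P$ is a $W^{2,p}$-limit of patches in $\mathcal N$.*

*(iii) Every patch is the $C^1$-limit of a $C^2$-bounded sequence in $\mathcal N$.*

**Theorem 2.2.** *If a surface $S$ contains a patch satisfying (N), then $\mu_*(S)\ge3/2$.*

**Proof of Theorem 1.1.** By [2, Theorem 1.2], a patch satisfying (P) obeys (1.2) with $\gamma=4/3$, and this exponent is optimal. Optimality is shown there with arbitrarily small multiples of a Lipschitz displacement at each fixed $h$. These satisfy (1.3), so $\mu=\mu_*=4/3$ on $\mathcal P$.

Theorem 2.2 and (1.5) give $\mu_*=3/2$ on $\mathcal N$. In particular the two sets are disjoint. Theorem 2.1(i) gives openness and (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is immediate. Theorem 2.1(ii) gives density and (c)$\Rightarrow$(a). ∎

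**Proof of Theorem 1.2.** By Theorem 2.2 it suffices to show that the surfaces containing a patch of $\mathcal N$ in their interior form an open dense set.

Let $S$ be such a surface, and extend $Y$ smoothly beyond $\omega$. Identify a smooth $C^2$-close surface with $S$ through the embeddings. Its asymptotic directions are smooth and uniformly close to the coordinate directions. Its asymptotic curves through $(0,0)$ and $(1,1)$ therefore bound a quadrilateral close to $\omega$, in which curves of different families meet exactly once. Labelling the curves by their intersections with two adjacent sides makes this quadrilateral a patch. The inequalities in (N) are strict and depend only on the directions of $\alpha_1,\alpha_2$. Hence they hold for the new patch with the same $Y$. This proves openness.

For density, choose a patch near an interior point where $\kappa<0$. The approximations in Theorem 2.1(iii) are given by (2.4) below. That formula defines them on a fixed neighbourhood of $\omega$, where the charts and their normals converge in $C^1$. On a slightly smaller neighbourhood the approximating surfaces are thus normal graphs over $S$ of functions tending to zero in $C^2$. Multiply these functions by a fixed cutoff equal to one near the patch. ∎

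### 2.1 Proof of Theorem 2.1

For pairs of functions on $\omega$, set
$$\|a\|_{\mathcal X}=\sum_i\Big\|\operatorname*{ess\,sup}_{x_i}|a_i|\Big\|_{L^2(dx_j)},\qquad \|r\|_{\mathcal Y}=\sum_i\Big\|\int_0^1|r_i|\,dx_i\Big\|_{L^2(dx_j)} .$$
An $L^2$ solution of $La=0$ belongs to $\mathcal X$, since $\partial_ia_i\in L^2$.

**Lemma 2.1.** *For each $r\in\mathcal Y$ there is $a\in\mathcal X$ with $La=r$, $\|a\|_{\mathcal X}\le C\|r\|_{\mathcal Y}$ and $a_i\ge-C\|r\|_1$.*

*Proof.* Let
$$P_i=\int_0^{x_i}r_i\,dx_i+\int_0^1|r_i|\,dx_i\ge0 .$$
Then $\|P\|_{\mathcal X}\le2\|r\|_{\mathcal Y}$ and $|\int_0^{x_i}c_jP_j\,dx_i|\le C\|r\|_1$. The system
$$z_i=-\int_0^{x_i}c_j(P_j+z_j)\,dx_i$$
is a contraction in $L^\infty$ with the weight $e^{-K(x_1+x_2)}$, for $K$ large. Its solution satisfies $\|z\|_\infty\le C\|r\|_1$. Take $a=P+z$. ∎

**Lemma 2.2.** *Suppose that finite measures $a_1,a_2\ge c\,dx$, with $c>0$, solve $La=0$ in the open square. Then (P) holds.*

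*Proof.* Mollify $a$ with a nonnegative kernel of radius $t$. Compose the result with the homothety of ratio $1-4t$ about the centre of $\omega$. This gives smooth functions $a^t_i\ge c$ on $\omega$, bounded in $L^1$. Since the $c_i$ are Lipschitz, $|La^t|\le Ct(a_1^t+a_2^t)$. Apply Lemma 2.1 to $r=-La^t$ and add the result to $a^t$. The sum satisfies (2.2) for small $t$. ∎

The next lemma is a continuous analogue of the duality between stresses and motions of cable frameworks [11].

**Lemma 2.3.** *If (N) fails, there are nonnegative measures $a_1,a_2$ on $\omega$, of total mass one, such that*
$$\sum_i\int_\omega(\partial_iV_i-c_iV_j)\,da_i\ge0 \tag{2.3}$$
*for all smooth $V$ with $V_i\le0$ on $\{x_i=0\}$ and $V_i\ge0$ on $\{x_i=1\}$.*

*Proof.* Every smooth pair $V$ comes from a tangent field. By (2.1), the range of the linear map
$$V\mapsto\big(c_iV_j-\partial_iV_i,\ -V_i|_{x_i=0},\ V_i|_{x_i=1}\big)_{i=1,2}$$
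misses the open cone of six-tuples of positive continuous functions. The Hahn–Banach theorem gives nonnegative measures $a_i$ on $\omega$ and $\tau_i^0,\tau_i^1$ on the sides, not all zero, such that
$$\sum_i\int(\partial_iV_i-c_iV_j)\,da_i=\sum_i\Big(\int V_i\,d\tau_i^1-\int V_i\,d\tau_i^0\Big).$$
If $a=0$, the choice $V_i=2x_i-1$ makes all the measures vanish. So $a\ne0$, and we normalize it. ∎

We now put small ripples on the reference surface. They bend each asymptotic curve alternately to either side. Tension in one family of curves then forces tension in the other, and this spreads positivity over the whole patch.

Fix a patch, and let $e_1,e_2,e_3$ be the standard basis. There are $r\in(0,1)$ and $c_*>0$ with the following property. For each $z\in\omega$ and each $i$, some $e\in\{\pm e_1,\pm e_2,\pm e_3\}$ satisfies
$$\langle\alpha_i,e\rangle/\Delta\ge c_*\quad\text{on }\omega\cap(z+[-2r,2r]^2).$$
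Given $H\ge1$ and $0<\sigma\le1/24$, put $M=(H+1+\max_i\|c_i\|_\infty)/c_*$. Choose a smooth $1$-periodic $f:\mathbb R\to\mathbb R^3$ with $|f''|\le M$ such that, in each period:

- $f''$ takes each of the six values $\pm Me_k$ on an interval of length $2\sigma$;
- $f''$ vanishes outside a set of measure at most $24\sigma$.

Define $\nu^\lambda$ by the Volterra equation
$$\nu^\lambda-\nu=\lambda^{-2}\big(f(\lambda x_1)+f(\lambda x_2)\big)+\int_0^{x_1}\!\!\int_0^{x_2}q\,(\nu^\lambda-\nu). \tag{2.4}$$
Then $\nu^\lambda_{12}=q\nu^\lambda$ and $\|\nu^\lambda-\nu\|_\infty=O(\lambda^{-2})$. Differentiating (2.4) gives
$$\|\nu^\lambda-\nu\|_{C^1}=O(\lambda^{-1}),\qquad \nu^\lambda_{ii}=\nu_{ii}+f''(\lambda x_i)+O(\lambda^{-1}).$$
The corresponding charts converge in $C^1$, so $\nu^\lambda$ defines a patch for large $\lambda$. Moreover,
$$c_i^\lambda=c_i-\frac{\langle\alpha_i,f''(\lambda x_i)\rangle}{\Delta}+O(\lambda^{-1}),\qquad \limsup_{\lambda\to\infty}\|\nu^\lambda-\nu\|_{W^{2,p}}\le CM\sigma^{1/p}. \tag{2.5}$$

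**Lemma 2.4.** *If $\nu^\lambda\notin\mathcal N$ along a sequence $\lambda\to\infty$, then $\nu\in\mathcal P$ and $\sigma Hr\le1$.*

*Proof.* Let $a^\lambda$ be the measures of Lemma 2.3 for $\nu^\lambda$. Along a subsequence they converge weakly-$*$ to measures $a$ on $\omega$ of total mass one. By (2.1) and (2.3),
$$\sum_i\int\frac{\langle\partial_iy,\alpha_i^\lambda\rangle}{\Delta^\lambda}\,da_i^\lambda=0$$
for every smooth $y$ supported in the open square. The integrands converge uniformly, so $La=0$ there.

**Step 1: Regularity of $a_i$ in $x_i$.** Apply (2.3) to $V_1=\pm\phi(x_1)\zeta(x_2)$ and $V_2=0$, where $\phi(0)=\phi(1)=0$. Since $c_2^\lambda$ is uniformly bounded,
$$\Big|\int\phi'\zeta\,da_1^\lambda\Big|\le C\|\phi\|_\infty\|\zeta\|_\infty. \tag{2.6}$$
The same bound holds for $a_1$. Let $\phi\to0$ uniformly while $\phi'$ tends boundedly to the indicator of a point of $[0,1]$. This shows that $a_1$ gives no mass to any vertical segment, including the sides. Likewise $a_2$ gives no mass to horizontal segments.

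Let $\psi(x_1)$ be smooth, and let $\chi$ be smooth and $1$-periodic with mean $\sigma$. The primitive $\phi_0(x_1)=\int_0^{x_1}\psi(s)(\chi(\lambda s)-\sigma)\,ds$ is $O(\lambda^{-1})$. Using (2.6) with $\phi=\phi_0-x_1\phi_0(1)$, we find
$$\int\psi(x_1)\chi(\lambda x_1)\zeta(x_2)\,da_1^\lambda\longrightarrow\sigma\int\psi\zeta\,da_1. \tag{2.7}$$

**Step 2: Each component bounds the other from below.** Fix $z\in\omega$ and write
$$B=I_1\times I_2=\omega\cap(z+[-r,r]^2).$$
Let $\psi(x_1)\ge0$ and $\eta(x_2)\ge0$ be smooth and supported in the interiors of $I_1$ and $I_2$. Let $\varrho(x_2)$ be a cutoff equal to one for $|x_2-z_2|\le r$, zero for $|x_2-z_2|\ge2r$, and monotone on each side. Put
$$\zeta^+=\varrho\int_0^{x_2}\eta,\qquad \zeta^-=\varrho\int_{x_2}^1\eta .$$
Then $\pm(\zeta^\pm)'\le\eta$ and $\zeta^++\zeta^-=\|\eta\|_1\varrho$.

Take the vector $e$ associated with $z$ and $i=1$. Choose smooth $1$-periodic functions $0\le\chi^\pm\le1$, of mean $\sigma$, supported where $f''=\mp Me$. For large $\lambda$, (2.5) gives $\pm c_1^\lambda\ge H$ on the support of $\psi\chi^\pm(\lambda x_1)\zeta^\pm$. The pair
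$$V_1=0,\qquad V_2=\psi\,\big(\chi^+(\lambda x_1)\zeta^+-\chi^-(\lambda x_1)\zeta^-\big)$$
is admissible in (2.3), and $\partial_2V_2\le\psi\eta$. Therefore
$$\int\psi\eta\,da_2^\lambda\ge\int c_1^\lambda V_2\,da_1^\lambda\ge H\sum_\pm\int\psi\chi^\pm(\lambda x_1)\zeta^\pm\,da_1^\lambda .$$
Pass to the limit by (2.7), and repeat the argument with the coordinates exchanged. This gives
$$\int\psi\eta\,da_2\ge\sigma H\|\eta\|_1\int_B\psi\,da_1,\qquad \int\psi\eta\,da_1\ge\sigma H\|\psi\|_1\int_B\eta\,da_2. \tag{2.8}$$

**Step 3: Conclusion.** In the second inequality of (2.8), let $\eta$ increase to one in the interior of $I_2$. By Step 1,
$$\int_B\psi\,da_1\ge\sigma H\|\psi\|_1\,a_2(B).$$
We may let $\psi$ increase to one here, and we may also insert this bound in the first inequality of (2.8). Together with the symmetric statements, this yields
$$a_i(B)\ge\sigma Hr\,a_j(B),\qquad a_i\ge(\sigma H)^2a_i(B)\,dx\ \text{ on }B,\qquad i=1,2.$$
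Some $B$ has positive mass. The first inequalities then give $\sigma Hr\le1$ and $a_1(B),a_2(B)>0$. By the second, both measures dominate a positive multiple of $dx$ on $B$. Every rectangle of the same kind overlapping $B$ thus has positive mass. Finitely many repetitions give $a_i\ge c\,dx$ on $\omega$, and Lemma 2.2 applies. ∎

**Proof of Theorem 2.1.** (i) The inequalities in (N) persist under $C^1$-small changes of $\nu$, so $\mathcal N$ is open.

Let $a^{(0)}$ satisfy (2.2). Since $W^{2,p}\subset C^1$, a $W^{2,p}$-close patch has coefficients $\tilde c_i$ with $\epsilon=\sum_i\|\tilde c_i-c_i\|_2$ small. By the Cauchy–Schwarz inequality, its operator $\tilde L$ satisfies
$$\|(\tilde L-L)a\|_{\mathcal Y}\le\epsilon\|a\|_{\mathcal X}.$$
Use Lemma 2.1 to solve $La^{(m+1)}=(L-\tilde L)a^{(m)}$ successively. Then $\|a^{(m)}\|_{\mathcal X}\le C(C\epsilon)^m$, and $a_i^{(m)}\ge-C(C\epsilon)^m$ for $m\ge1$. For small $\epsilon$, the sum $\sum_m a^{(m)}$ is a uniformly positive solution of $\tilde La=0$.

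(ii) Take $H=1$. If $\nu\notin\mathcal P$, Lemma 2.4 gives $\nu^\lambda\in\mathcal N$ for every $\sigma$ and all large $\lambda$. Let $\lambda\to\infty$ and then $\sigma\to0$ in (2.5).

(iii) Take $\sigma=1/24$ and $H>24/r$. Lemma 2.4 again gives $\nu^\lambda\in\mathcal N$ for all large $\lambda$. ∎

### 2.2 Proof of Theorem 2.2

All displacements in this subsection are supported inside the patch, so we may assume that $S$ is the patch. We first shorten it. We then restore the metric by a finite iteration of Nash–Kuiper type [8, 9], in which the second fundamental form stays close to $\Pi$.

Wrinkles along the asymptotic curves of $S$ were used in [2, Proposition 1.1]. Here each generation follows the asymptotic curves of the surface produced by the previous one. That some saddle discs can be shortened with their boundary fixed was observed by Petrunin and Stadler [10].

**Lemma 2.5.** *Assume (N). For every small $t>0$ there is a smooth $y$, supported in $[t,1-t]^2$, such that*
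$$\Upsilon(y)=-m_1^2\,dx_1^2-m_2^2\,dx_2^2 .$$
*Here $m_1,m_2$ are smooth, positive on $(t,1-t)^2$, and zero elsewhere.*

*Proof.* Choose $t_0<1/2$ such that the boundary inequalities in (N) hold for $x_i\le t_0$ and $x_i\ge1-t_0$. For $t<t_0$, take a smooth function $\rho(s)=\rho(1-s)$ that vanishes for $s\le t$, equals $e^{-1/(s-t)}$ just to the right of $t$, is nondecreasing up to $t_0$, and equals one on $[t_0,1-t_0]$.

Put $y=\rho(x_1)\rho(x_2)Y+wn$. Since $b_0\ne0$, we can choose $w$ so that the mixed component of $\Upsilon(y)$ vanishes. The diagonal components do not depend on $w$:
$$-\langle\partial_iy,\alpha_i\rangle=\rho(x_j)\big[-\rho'(x_i)\langle Y,\alpha_i\rangle-\rho(x_i)\langle\partial_iY,\alpha_i\rangle\big].$$
The bracket is positive for $t<x_i<1-t$. Just to the right of $x_i=t$ it equals $\rho(x_i)(x_i-t)^{-2}$ times a function that is smooth and positive up to $x_i=t$. The other end is similar. Hence the square root is smooth. ∎

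Put
$$J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad T(k)=\begin{pmatrix}k_1^2&k_3\\k_3&k_2^2\end{pmatrix}\quad(k\in\mathbb R^3).$$
For a symmetric matrix $T$ and a map $\xi:\omega\to\mathbb R^2$, write $T[\xi]=\sum T_{lm}\,d\xi^l\otimes d\xi^m$. Thus $\Pi=b_0J[x]$.

All objects below depend on a parameter $\lambda\to\infty$. The notation $f=O_\Lambda(\epsilon)$ means that $\|\nabla^mf\|_\infty\le C_m\epsilon\Lambda^m$ for every $m\ge0$, with $C_m$ independent of $\lambda$. For an immersion $u$, let $g_u$ and $\Pi_u$ be its fundamental forms. A triple $(u,\xi,b)$ is *adapted at scale $\Lambda$ with error $\epsilon$* if:

- $\nabla u\to\nabla\alpha$ uniformly;
- $\nabla^2u$, $\nabla\xi$ and $b$ are $O_\Lambda(1)$;
- $|b|$ and $|\det\nabla\xi|$ are bounded away from zero;
- $\Pi_u=bJ[\xi]+O_\Lambda(\epsilon)$.

**Lemma 2.6.** *Let $\Lambda\ge1$ and $\Lambda/\Lambda'\to0$. Let $(u,\xi,b)$ be adapted at scale $\Lambda$ with error $\Lambda/\Lambda'$. Let $k:\omega\to\mathbb R^3$ satisfy $k=O_\Lambda(1)$ and $|k|\le1/2$. Then there is a triple $(u',\xi',b')$, adapted at scale $\Lambda'$ with error $\Lambda/\Lambda'$ and equal to $(u,\xi,b)$ outside $\operatorname{supp}k$, such that*
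$$\tfrac12(g_{u'}-g_u)=b^2\Lambda'^{-2}\,T(k)[\xi]+O_{\Lambda'}(\Lambda\Lambda'^{-3}), \tag{2.9}$$
$$u'-u=O_{\Lambda'}(\Lambda'^{-2}),\qquad \|u'-u\|_{C^2}\le C\big(\|k\|_\infty+\Lambda/\Lambda'\big). \tag{2.10}$$

*Proof.* Take the functions $\Phi,\Psi,s,\mathsf j$ of $(\theta,k)$ from Lemma A.1, and evaluate them at $(\Lambda'\xi(x),k(x))$. Any smooth function that is periodic in $\theta$ becomes $O_{\Lambda'}(1)$ under this substitution. Let $N$ be the normal of $u$. Define
$$w=b\Lambda'^{-2}\Phi,\qquad \zeta=b^2\Lambda'^{-3}(\Psi_1d\xi^1+\Psi_2d\xi^2).$$
Let $Z$ be the vector field tangent to $u$ that is dual to $\zeta$, and set
$$u'=u+wN+Z,\qquad \xi'=s/\Lambda',\qquad b'=\mathsf j\,b .$$

The gradient of $N$ and the Christoffel symbols of $g_u$ are $O_\Lambda(1)$. Hence $d(u'-u)=N\,dw+O_{\Lambda'}(\Lambda'^{-2})$. With $D^u$ the connection of $g_u$, it follows that
$$\tfrac12(g_{u'}-g_u)=\operatorname{sym}D^u\zeta+w\Pi_u+\tfrac12\,dw\otimes dw+O_{\Lambda'}(\Lambda'^{-4}).$$
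A derivative falling on $b$, $k$ or $d\xi$ costs $\Lambda$ rather than $\Lambda'$. Also $w(\Pi_u-bJ[\xi])=O_{\Lambda'}(\Lambda\Lambda'^{-3})$. The right-hand side is therefore
$$b^2\Lambda'^{-2}\big(\operatorname{sym}\nabla_\theta\Psi+\Phi J+\tfrac12\nabla_\theta\Phi\otimes\nabla_\theta\Phi\big)[\xi]+O_{\Lambda'}(\Lambda\Lambda'^{-3}).$$
Now (A.1) gives (2.9).

In the same way,
$$\nabla^2(u'-u)=b\,(\nabla^2_\theta\Phi)[\xi]\,N+O_{\Lambda'}(\Lambda/\Lambda').$$
Since $\Phi$ vanishes at $k=0$, this gives (2.10). The new normal is $N+O_{\Lambda'}(\Lambda'^{-1})$, so
$$\Pi_{u'}=b\,(J-\nabla_\theta^2\Phi)[\xi]+O_{\Lambda'}(\Lambda/\Lambda').$$
Finally, $d\xi'=(\nabla_\theta s)\,d\xi+O_{\Lambda'}(\Lambda/\Lambda')$. By (A.2), $\Pi_{u'}=b'J[\xi']+O_{\Lambda'}(\Lambda/\Lambda')$. The required lower bounds hold because $3/4\le\mathsf j\le5/4$ and $\det\nabla_\theta s=1/\mathsf j$. ∎

**Proof of Theorem 2.2.** Fix an integer $m\ge1$ and $0<\tau<1/2$. Put
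$$\gamma_0=0,\qquad\gamma_l=1+\tau+\dots+\tau^{l-1},\qquad\lambda_l=\lambda^{\gamma_l},\qquad\varsigma=1/\log\lambda .$$
The ratios $\lambda_{l-1}/\lambda_l$ tend to zero with $1/\lambda$ and increase with $l$. Since $\tau<1/2$, there is $c>0$ such that
$$\lambda_{l-1}\lambda_l^{-3}\le\lambda^{-c}\lambda_{l+1}^{-2},\qquad1\le l\le m. \tag{2.11}$$

**Step 1: The shortened surface.** Apply Lemma 2.5 with $t_1>\dots>t_m$. We obtain fields $y_l$ supported in $K_l=[t_l,1-t_l]^2$. The tensors $M_l=-\Upsilon(y_l)$ are positive definite in the interior of $K_l$. Set
$$u_0=\alpha+\sum_{l=1}^m\varsigma^2\lambda_l^{-2}y_l .$$
Then
$$\tfrac12(g_{u_0}-g_\alpha)=-\sum_{l=1}^m\varsigma^2\lambda_l^{-2}M_l+O(\lambda^{-4}). \tag{2.12}$$
The triple $(u_0,x,b_0)$ is adapted at scale $1$ with error $\lambda^{-2}$.

**Step 2: The iteration.** For $0\le l\le m$ we construct triples $(u_l,\xi_l,b_l)$, adapted at scale $\lambda_l$ with error $\lambda_l/\lambda_{l+1}$. They equal $(u_0,x,b_0)$ outside $K_l$ and satisfy
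$$\tfrac12(g_{u_l}-g_{u_0})=\sum_{l'\le l}\varsigma^2\lambda_{l'}^{-2}M_{l'}+\mathcal R_l,\qquad\mathcal R_l=O_{\lambda_l}(\lambda^{-c}\lambda_{l+1}^{-2}). \tag{2.13}$$
For $l=0$, take $K_0=\emptyset$ and $\mathcal R_0=0$.

Given the triple for some $l<m$, we seek $k$ with $k_1,k_2\ge0$ and
$$b_l^2\,T(k)[\xi_l]=\varsigma^2M_{l+1}-\lambda_{l+1}^2\mathcal R_l .$$
On a fixed neighbourhood of $K_l$, the right-hand side is $\varsigma^2$ times a uniformly positive definite tensor that is $O_{\lambda_l}(1)$. There $k$ is well defined and is $O_{\lambda_l}(\varsigma)$.

Outside $K_l$ we have $\mathcal R_l=0$ and $\xi_l=x$. There $k=\varsigma|b_0|^{-1}(m_1,m_2,0)$, where $m_1,m_2$ are the smooth functions associated with $y_{l+1}$. Thus $k=O_{\lambda_l}(\varsigma)$ on $\omega$, and $\operatorname{supp}k\subset K_{l+1}$.

Apply Lemma 2.6 with $\Lambda=\lambda_l$ and $\Lambda'=\lambda_{l+1}$. Together with (2.11), it gives the triple for $l+1$.

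Write $u=u_m$ and $\gamma=\gamma_{m+1}<2$. From (2.10), (2.12) and (2.13),
$$\|g_u-g_\alpha\|_\infty\le C\lambda^{-2\gamma},\qquad\|u-\alpha\|_{C^2}\le C\varsigma. \tag{2.14}$$

The first generation dominates the gradient. Indeed, $\nabla(u_0-\alpha)$ and $\nabla(u-u_1)$ are $O(\lambda^{-1-\tau})$. By (A.3), with $m_1,m_2$ associated with $y_1$,
$$\partial_i(u-\alpha)=\varsigma\lambda^{-1}\big(2\operatorname{sgn}(b_0)\,m_i\cos(\lambda x_i)\,n+o(1)\big)$$
uniformly. Hence
$$\|\nabla(u-\alpha)\|_2\ge c\,\varsigma\lambda^{-1}. \tag{2.15}$$

**Step 3: The shell.** Let $h=\varsigma^{-1}\lambda^{-2\gamma}$, and let $N$ be the normal of $u$. Define $y\in\mathcal H^1_0(S_h)$ by
$$y(\alpha+tn)=u-\alpha+t(N-n).$$
Let $F=I+\nabla y$, and let $F_0$ be the matrix with $F_0\alpha_i=\partial_iu$ and $F_0n=N$. Then
$$(F-F_0)n=0,\qquad(F-F_0)(\alpha_i+tn_i)=t(\partial_iN-F_0n_i).$$
By (2.14), both $|F-F_0|$ and $\operatorname{dist}(F_0,SO(3))$ are at most $C\varsigma h$. So for every $\delta>0$, condition (1.3) holds when $\lambda$ is large. Since $h\ll\lambda^{-1}$, (2.15) gives
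$$\|\nabla y\|^2_{L^2(S_h)}\ge c\,h\varsigma^2\lambda^{-2},\qquad \varepsilon(y)^2\le C\varsigma^2h^3 .$$
The ratio of these bounds is of order $\lambda^{-2}h^{-2}=h^{-2+1/\gamma+o(1)}$. Thus $\mu_*(S)\ge2-1/\gamma$. As $m\to\infty$ and $\tau\to1/2$, we have $\gamma\to2$. ∎

### 2.3 Proof of Theorem 1.3

Extend $y$ by zero to the shell over a slightly larger patch. For $|t|<1/2$, put $F(x,t)=I+\nabla y(\alpha+htn)$, and set
$$X=\|F-I\|_2,\qquad d=\|\operatorname{dist}(F,SO(3))\|_2,\qquad v=\int_{-1/2}^{1/2}y(\alpha+htn)\,dt .$$
Then $hX^2$ and $hd^2$ are comparable to $\|\nabla y\|_{L^2(S_h)}^2$ and $\varepsilon(y)^2$. Also $d\le X$, $v\in H_0^1(\omega)$ and $\|\nabla v\|_2\le CX$.

Let $B$ be the matrix field of Lemma B.1. We have $\partial_iv=\int(F-I)(\alpha_i+htn_i)\,dt$ and $\int t\,dt=0$. Hence
$$\partial_iv=(B-I)\alpha_i+E_i,\qquad\|E_i\|_2\le Cd. \tag{2.16}$$

The following lemma is the integration along asymptotic curves from [1, 2], with the mass of the compression kept on the right-hand side.

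**Lemma 2.7.** *Let $v=W+wn\in H_0^1(\omega)$, and suppose $\Upsilon(v)=G-M$ with $M\ge0$. Then*
$$\|W\|_2+\|w\|_{H^{-1}}\le C(\|G\|_2+\|M\|_1).$$

*Proof.* By (2.1), $|V_i|\le C\int_0^{x_i}(|\Upsilon(v)|+|V_j|)\,dx_i$. Integrating against $e^{-K(x_1+x_2)}$ with $K$ large gives $\|V\|_1\le C\|\Upsilon(v)\|_1$.

We also have $\partial_iV_i\le C(|G|+|V_j|)$. Integration from both ends of a coordinate line gives
$$|V_i|\le C\int_0^1(|G|+|V_j|)\,dx_i .$$
Inserting this bound for $V_j$ into the bound for $V_i$ yields $\|V\|_2\le C(\|G\|_2+\|V\|_1)$.

Finally, with $Z_\pm=\alpha_1\pm\alpha_2$, we have $\pm2b_0w\le C|G|-DW(Z_\pm,Z_\pm)$. Test both inequalities with the positive and negative parts of a function in $H_0^1$, and integrate by parts. This gives $\|w\|_{H^{-1}}\le C(\|G\|_2+\|W\|_2)$. ∎

**Proof of (1.4).** Let $R(x)$ be a measurable choice of nearest rotation to $B(x)$. Then (2.16) also holds with $R$ in place of $B$. Since $\operatorname{sym}(R-I)=-\frac12(R-I)^T(R-I)$, Lemma 2.7 applies with $\|G\|_2\le Cd$ and $\|M\|_1\le CX^2$. Therefore
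$$\|W\|_2+\|w\|_{H^{-1}}\le C(d+X^2). \tag{2.17}$$
In particular,
$$\|v\|_2^2\le\|v\|_{H^{-1}}\|v\|_{H^1}\le C(d+X^2)X .$$

Multiply (2.16) by $\partial_iv$ and integrate by parts. By Lemma B.1,
$$\|\nabla v\|_2^2\le Ch^{-1}d\,\|v\|_2+Cd^2 .$$
Rotations preserve the cross product, so $|R-I|\le C\sum_i|(R-I)\alpha_i|$. This gives $X\le C(\|\nabla v\|_2+d)$. Combining these bounds,
$$X^2\le C\big(h^{-1}d^{3/2}X^{1/2}+h^{-1}dX^{3/2}+d^2\big).$$
Young's inequality now gives
$$X^2\le C(h^{-4/3}d^2+h^{-4}d^4), \tag{2.18}$$
which is (1.4). ∎

**Proof of (1.5).** Under (1.3), Lemma B.1 gives $|\nabla B|\le C\delta$. Since $B-I$ has compact support, also $|B-I|\le C\delta$.

**Step 1: Smoothing at the scale $\ell=h^{1/2}$.** A superscript $\ell$ denotes convolution with an even nonnegative mollifier $\rho_\ell$. Because $\rho_\ell$ is even,
$$\big\|((B-I)\alpha_i)^\ell-(B^\ell-I)\alpha_i\big\|_2\le C\ell^2\|B-I\|_{H^1}\le Cd .$$
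As in [4], we use the quadratic commutator identity
$$(B^TB)^\ell-(B^\ell)^TB^\ell=\int\rho_\ell(z)\big(B(\cdot-z)-B^\ell\big)^T\big(B(\cdot-z)-B^\ell\big)\,dz .$$
The $L^2$ norm of the right-hand side is at most $C\ell^2\|\nabla B\|_\infty\|\nabla B\|_2\le Cd$. Hence $\|\operatorname{dist}(B^\ell,SO(3))\|_2\le Cd$.

For small $\delta$, the nearest rotation $R$ to $B^\ell$ is a smooth function of $B^\ell$. Write $R=\exp(\vartheta\times\cdot)$. The field $\vartheta$ is compactly supported in the enlarged patch, and
$$\|\vartheta\|_{C^1}\le C\delta,\qquad\|\vartheta\|_{H^2}\le C\ell^{-1}\|B-I\|_{H^1}\le Ch^{-3/2}d. \tag{2.19}$$
Mollifying (2.16) gives
$$\partial_i(\alpha+v^\ell)=R\alpha_i+G_i,\qquad\|G_i\|_2\le Cd, \tag{2.20}$$
with $G_i$ smooth.

**Step 2: Equations for $\vartheta$.** Define $\Omega_i$ by $R^T\partial_iR=\Omega_i\times\cdot$. Equality of mixed derivatives, in (2.20) and for $R$, gives
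$$\Omega_2\times\alpha_1-\Omega_1\times\alpha_2=\mathcal T:=R^T(\partial_1G_2-\partial_2G_1), \tag{2.21}$$
$$\partial_1\Omega_2-\partial_2\Omega_1+\Omega_1\times\Omega_2=0. \tag{2.22}$$
Use superscripts for components in the frame $(\alpha_1,\alpha_2,n)$. The left-hand side of (2.21) is
$$-(\Omega_1^1+\Omega_2^2)\,\alpha_1\times\alpha_2+\Omega_2^3\,n\times\alpha_1-\Omega_1^3\,n\times\alpha_2 .$$
So $\Omega_1^1+\Omega_2^2$, $\Omega_1^3$ and $\Omega_2^3$ are linear functions of $\mathcal T$ with fixed smooth coefficients. The normal component of (2.22) is
$$b_0(\Omega_1^1-\Omega_2^2)=\partial_2\Omega_1^3-\partial_1\Omega_2^3-\det(\alpha_1,\alpha_2,n)\,(\Omega_1^1\Omega_2^2-\Omega_1^2\Omega_2^1).$$
By (2.19), $\Omega_i^k=\partial_i\vartheta^k+O(|\vartheta|)$. Put $\mathcal J=\partial_1\vartheta^1\partial_2\vartheta^2-\partial_2\vartheta^1\partial_1\vartheta^2$. We obtain
$$\begin{aligned}\partial_1\vartheta^1&=\varphi\mathcal J+P_1\mathcal T+O(|\vartheta|),\\ \partial_2\vartheta^2&=-\varphi\mathcal J+P_2\mathcal T+O(|\vartheta|),\\ \partial_1\vartheta^3&=P_3\mathcal T+O(|\vartheta|).\end{aligned} \tag{2.23}$$
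Here $\varphi$ is a smooth function, and the $P_k$ are linear differential operators of order at most one. They depend only on the patch.

**Step 3: A weighted estimate.** Let $\chi=e^{-K(x_1+x_2)}$ with $K\ge1$. Multiply the $k$-th equation of (2.23) by $\chi\vartheta^k$, add, and integrate. The left-hand sides contribute $\frac K2\int\chi\sum_k(\vartheta^k)^2$.

The Jacobian term can be integrated by parts:
$$\Big|\int\chi\varphi\,\vartheta^1\mathcal J\Big|=\frac12\Big|\int(\vartheta^1)^2\,d(\chi\varphi)\wedge d\vartheta^2\Big|\le CK\delta\int\chi|\vartheta|^2 .$$
The term containing $\vartheta^2\mathcal J$ is bounded in the same way.

In the terms containing $\mathcal T$, move all derivatives off $G_1$ and $G_2$. At most one of them falls on $R$, and $\nabla R$ is bounded. Hence
$$\Big|\int\chi\vartheta^kP_k\mathcal T\Big|\le C_K\|\vartheta\|_{H^2}\big(\|G_1\|_2+\|G_2\|_2\big)\le C_Kh^{-3/2}d^2 .$$
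The remaining terms are at most $C\int\chi|\vartheta|^2$. Taking $K$ large and $\delta$ small gives $\|\vartheta\|_2^2\le Ch^{-3/2}d^2$. Finally,
$$X\le\|F-B\|_2+\|B-B^\ell\|_2+\|B^\ell-R\|_2+\|R-I\|_2\le C(h^{-1/2}+h^{-3/4})\,d .$$
This is (1.5). ∎

## 3 $\Gamma$-limits

Once (2.17) and (2.18) are available, the argument follows the usual lines of [2, 6].

**Proof of Theorem 1.4.**

**Compactness:** If $E_h(y_h)\le Ch^\beta$, then $d\le Ch^{\beta/2}$. Since $\beta>8/3$, (2.18) gives
$$X^2\le Ch^{\beta-4/3}=o(h^{\beta/2}),\qquad hX=o(h^{\beta/2}). \tag{3.1}$$
By (2.17), $\eta_h$ is bounded in $\mathcal V$.

Let $R_h(x,t)$ be a measurable nearest rotation to $F_h(x,t)$, and put $G_h=h^{-\beta/2}(R_h^TF_h-I)$. Along a subsequence, $\eta_h\rightharpoonup\eta$ in $\mathcal V$ and $G_h\rightharpoonup G$ in $L^2$. Pointwise,
$$\operatorname{sym}(F_h-I)=h^{\beta/2}\operatorname{sym}G_h+O(|F_h-I|^2).$$
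Together with (3.1), this shows that
$$\Upsilon(\eta_h)-\int(\operatorname{sym}G_h)_{\tan}\,dt\to0\quad\text{in }L^1 .$$
Hence $\Upsilon(\eta_h)$ converges weakly in $L^1$, and
$$\Upsilon(\eta)=\int(\operatorname{sym}G)_{\tan}\,dt\in L^2. \tag{3.2}$$

Test (2.1) for $\eta_h$ against any function in $C^\infty(\omega)$ and integrate by parts. There is no boundary term, and the identity passes to the limit. So the limit $V_i$ has zero trace on $\{x_i=0\}\cup\{x_i=1\}$, and $\eta\in\mathcal V_0$.

**Lower Bound:** We may pass to a subsequence that realizes a finite lower limit. By frame indifference, $\mathcal W(F_h)=\mathcal W(I+h^{\beta/2}G_h)$. Expand $\mathcal W$ to second order on the set $\{|G_h|\le h^{-\beta/4}\}$. The complement of this set has measure tending to zero, so the truncated fields still converge weakly to $G$. Weak lower semicontinuity, Jensen's inequality and (3.2) give
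$$\liminf h^{-\beta}E_h(y_h)\ge\frac12\int_S\int_{-1/2}^{1/2}\mathcal Q_3(G)\ge I(\eta).$$

**Upper Bound:** Let $\eta\in\mathcal V_0$. Approximate each $V_i$ in $L^2(dx_j;H_0^1(dx_i))$ by smooth functions supported in the open square. Approximate $\Upsilon(\eta)(\alpha_1,\alpha_2)$ in $L^2$ by such functions too. Define the normal components of the approximations through
$$b_0w=(\Upsilon-\operatorname{sym}DW)(\alpha_1,\alpha_2).$$
These fields converge to $\eta$ in $\mathcal V$, and by (2.1) their strains converge in $L^2$. It therefore suffices to treat smooth, compactly supported $\eta$.

For a smooth compactly supported vector field $z$, set
$$y_h(x+tn)=h^{\beta/2}\big(\eta+t(z-Dw+\nabla_Wn)\big).$$
Then $\eta_h=\eta$, $\nabla y_h=O(h^{\beta/2})$, and
$$h^{-\beta/2}\operatorname{sym}\nabla y_h=\Upsilon(\eta)+\operatorname{sym}(z\otimes n)+O(h).$$
Thus $h^{-\beta}E_h(y_h)\to\frac12\int_S\mathcal Q_3(\Upsilon(\eta)+\operatorname{sym}(z\otimes n))$. Let $z$ tend in $L^2$ to the pointwise minimizer in the definition of $\mathcal Q_2$, and take a diagonal sequence. ∎

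## Appendix A. A Doubly Periodic Corrugation

The formulas below are an instance of the classical representation of solutions of $\det\nabla^2z=-1$ by two plane curves.

**Lemma A.1.** *There are smooth functions $\Phi,\mathsf j$ with values in $\mathbb R$, and $\Psi,s$ with values in $\mathbb R^2$, of $\theta\in\mathbb R^2$ and $k\in\mathbb R^3$, $|k|\le1/2$, with the following properties. The functions $\Phi$, $\Psi$, $s-\theta$ and $\mathsf j-1$ are $2\pi$-periodic in $\theta_1$ and $\theta_2$, and vanish at $k=0$. Moreover $|\mathsf j-1|\le1/4$, $\det\nabla_\theta s=1/\mathsf j$, and*
$$\operatorname{sym}\nabla_\theta\Psi+\Phi J+\tfrac12\nabla_\theta\Phi\otimes\nabla_\theta\Phi=T(k), \tag{A.1}$$
$$J-\nabla_\theta^2\Phi=\mathsf j\,(\nabla_\theta s)^TJ\,\nabla_\theta s, \tag{A.2}$$
$$\partial_{\theta_i}\Phi=2k_i\cos\theta_i+O(|k|^2). \tag{A.3}$$

*Proof.* The map
$$\theta_1=s_1+k_2\cos s_2,\qquad\theta_2=s_2+k_1\cos s_1$$
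is the identity plus a periodic contraction, hence a diffeomorphism of $\mathbb R^2$. Let $s(\theta,k)$ be its inverse, and let $\mathsf j=1-k_1k_2\sin s_1\sin s_2$ be its Jacobian. Put
$$\Phi=2k_1\sin s_1+2k_2\sin s_2+2k_1k_2\cos s_1\cos s_2+k_3 .$$
Differentiation gives $d\Phi=2k_1\cos s_1\,d\theta_1+2k_2\cos s_2\,d\theta_2$, and (A.3) follows.

Write $r_i=k_i\sin s_i$. The quadratic form of $J-\nabla_\theta^2\Phi$ is
$$\begin{aligned}&d\theta_1(d\theta_2+2r_1ds_1)+d\theta_2(d\theta_1+2r_2ds_2)\\&\quad=(ds_1-r_2ds_2)(ds_2+r_1ds_1)+(ds_2-r_1ds_1)(ds_1+r_2ds_2)=2\mathsf j\,ds_1ds_2 .\end{aligned}$$
This is (A.2). Taking determinants gives $\det(J-\nabla_\theta^2\Phi)=-1$, that is, $\det\nabla_\theta^2\Phi+2\partial_{12}\Phi=0$.

Let $\mathcal B=\Phi J+\frac12\nabla_\theta\Phi\otimes\nabla_\theta\Phi$. Then
$$\partial_{22}\mathcal B_{11}+\partial_{11}\mathcal B_{22}-2\partial_{12}\mathcal B_{12}=-2\partial_{12}\Phi-\det\nabla_\theta^2\Phi=0 .$$
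Thus the Fourier coefficient of $\mathcal B$ at any frequency $m\ne0$ vanishes on $(m^\perp,m^\perp)$. It can be written uniquely as $\operatorname{sym}(z_m\otimes m)$, with $|z_m|\le2|\hat{\mathcal B}(m)|/|m|$. It follows that
$$\mathcal B=\overline{\mathcal B}-\operatorname{sym}\nabla_\theta\Psi,$$
where $\overline{\mathcal B}$ is the mean of $\mathcal B$, and $\Psi$ is periodic, of mean zero and smooth in $(\theta,k)$. Computing the mean with $d\theta=\mathsf j\,ds$ gives $\overline{\mathcal B}_{ii}=k_i^2$ and $\overline{\mathcal B}_{12}=k_3$. This is (A.1). ∎

## Appendix B. Approximation by Rotations

We use the notation of Section 2.3, with all norms taken over the enlarged patch. The construction is the standard one from [6].

**Lemma B.1.** *There is a smooth matrix field $B(x)$, equal to $I$ outside the $h$-neighbourhood of $\omega$, such that*
$$\|F-B\|_2+\|\operatorname{dist}(B,SO(3))\|_2+h\|B-I\|_{H^1}\le Cd,$$
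$$h\|\nabla B\|_\infty\le C\|\operatorname{dist}(F,SO(3))\|_\infty .$$

*Proof.* Let $B=\rho_h*\int F\,dt$. Let $e(x)^2$ be the mean of $\operatorname{dist}^2(F,SO(3))$ over the cell $\{|x'-x|<2h,\ |t|<1/2\}$.

After dilation by $1/h$, the corresponding pieces of the shell are uniformly bi-Lipschitz images of one cylinder. On such domains, the rigidity theorem [6, Theorem 3.1] bounds the $L^2$ distance of a gradient from a single rotation by a uniform multiple of its $L^2$ distance from $SO(3)$. So there is $R_x\in SO(3)$ such that the mean of $|F-R_x|^2$ over the cell is at most $Ce(x)^2$. Consequently
$$|B(x')-R_x|+h|\nabla B(x')|\le Ce(x)\quad\text{for }|x'-x|<h .$$
This gives the second estimate. Squaring and integrating in $x$ gives the first, because $\|e\|_2\le Cd$ and Poincaré's inequality applies to $B-I$. ∎
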